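\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\WW}{\widehat{\widetilde W}}
\DeclareMathOperator{\End}{End}

\title{A direct proof of the cross theorem with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the Nguy\^en--Pflug extension theorem for separately holomorphic mappings on a cross of arbitrary complex manifolds, with singularities that are locally pluripolar or thin in fibers. The only cross theorem we quote is the classical one for two balls, without singularities. We also show that the uniqueness assertion needs a correction for general approach regions, and we prove the corrected assertion.
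\end{abstract}

\noindent{\bf Classification AMS 2020:} Primary 32D15, 32D10

\section{Introduction}

Consider open subsets $D$ and $G$ of complex manifolds $X$ and $Y$,\footnote{Manifolds have finite positive dimension and are countable at infinity. Complex spaces are reduced, irreducible and countable at infinity. The unit disc is denoted by $E$, and ``psh'' means plurisubharmonic.} sets $A\subset\overline D$ and $B\subset\overline G$, and a relatively closed subset $M$ of the cross
\[
W=\mathbb X(A,B;D,G):=\big((D\cup A)\times B\big)\cup\big(A\times(G\cup B)\big).
\]
The \emph{fibers} of $M$ are the sets $M_a=\{w\in G:(a,w)\in M\}$, $a\in A$, and $M^b=\{z\in D:(z,b)\in M\}$, $b\in B$. We are concerned with the following PROBLEM:

\medskip
\emph{Suppose that the fibers of $M$ are locally pluripolar (resp.\ thin). Find an open set $\WW\subset D\times G$ and a closed locally pluripolar (resp.\ analytic) subset $\wh M$ of it, such that all separately holomorphic mappings on $W\setminus M$ extend holomorphically to $\WW\setminus\wh M$.}
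\medskip

For $M=\varnothing$ the answer is due to Alehyane and Zeriahi \cite{az} when $A\subset D$, $B\subset G$ and the manifolds are Stein, and to Nguy\^en \cite{n1,n2} in general. Jarnicki and Pflug treated functions with singularities on interior crosses of Riemann domains (see \cite{jp2,jp3}). Pflug and Nguy\^en \cite{pn} treated boundary crosses of two discs.

The general solution is the Main Theorem of Nguy\^en and Pflug \cite{np}, and we know of no other proof of it. Their proof rests on the main theorem of \cite{n2}, two theorems of Jarnicki and Pflug with singularities, Chirka's theorem \cite{ch}, an adaptation of \cite{pn}, and discs with boundary values in $\overline A$. The thin case and much of the gluing are left to the reader.

Our purpose is to give a complete proof that uses none of these tools. It has three ingredients.
\begin{itemize}
\item The Hahn--Banach theorem turns the two-constant inequality into a formula for the extension of a bounded function. This handles all boundary sets and approach regions at once (Proposition \ref{bounded}).
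\item One statement about filling in a disc handles both kinds of singularities, at interior and boundary points, in all dimensions (Proposition \ref{fill}).
\item Germs of mappings with singularities form a locally Stein manifold. The cross theorem \emph{without} singularities, applied with this manifold as target, gives the global extension (Theorem \ref{open}).
\end{itemize}

Several ideas come from earlier work. The measures in Proposition \ref{bounded} replace the Carleman formula used by Gonchar \cite{go2}; the duality behind them is familiar from optimal recovery. Our level topology is built from the level sets and strong end-points of \cite{pn}, which also supplies the choice of a circle and a path avoiding $M_a$. Proposition \ref{fill} is a variant of theorems of Chirka--Sadullaev \cite{cs} and Imomkulov--Khujamov \cite{ik}. Its proof uses Hankel determinants in the manner of P\'olya and Sadullaev, and Gonchar's single-valuedness argument \cite{go1}. It also reproves what we need from Yamaguchi \cite{ya} and Sadullaev \cite{sa}, the latter by an auxiliary polynomial as in transcendence theory. Proposition \ref{hartogs} is essentially a case of theorems of Chirka \cite{ch} and Dloussky \cite{dl}. Rosay's theorem was introduced into this subject in \cite{n1}.

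All existence assertions of \cite{np} are proved as stated there. The uniqueness assertion, read literally, is false for some systems of approach regions (Section \ref{example}). We prove uniqueness under a stronger boundary condition, which our extension satisfies. For interior sets and for canonical approach regions this gives the literal assertion.

\section{Preliminaries and statement of the main result}

\subsection{Approach regions and plurisubharmonic measure}

A \emph{system of approach regions} for $D$ assigns to each $\zeta\in\overline D$ a nonempty family of open sets $\A_\alpha(\zeta)\subset D$ whose closures contain $\zeta$. For $\zeta\in D$ this family must be a basis of neighborhoods of $\zeta$. The system is \emph{canonical} if each family is the trace on $D$ of a basis of neighborhoods in $X$. An \emph{$\A$-limit} at $\zeta$ is a common limit along all $\A_\alpha(\zeta)$, and $\A\text{-}\limsup$ is the supremum of the upper limits along them. We call $\zeta$ an \emph{end-point} of an open set $O\subset D$ if for each $\alpha$ there is a neighborhood $U$ of $\zeta$ with $U\cap\A_\alpha(\zeta)\subset O$.

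For a set $P$ of end-points of $O$ put
\[
\omega(\cdot,P,O):=\big(\sup\{u\ \text{psh on }O:\ u\le1,\ \A\text{-}\limsup u\le0\ \text{on }P\}\big)^*,
\]
where the star denotes upper semicontinuous regularization. We say that $P$ is \emph{regular for} $O$ if this function has $\A$-limit $0$ at every point of $P$. A set $P\subset\overline D$ is \emph{locally pluriregular} if $P\cap U$ is regular for $D\cap U$ for every open $U\subset X$.

The set $A^*$ consists of $A\cap\partial D$ and of the points $a\in\overline A\cap D$ such that $\omega(a,A\cap U,D\cap U)=0$ for all open $U\ni a$. \emph{We always assume that $A=A^*$ and $B=B^*$.} In particular $A\cap D$ is locally pluriregular. Let $\mathcal E(A)$ be the family of locally pluriregular sets whose closure is a compact subset of $A$. It is stable under finite unions and under intersection with open sets. Its union $\wt A$ is locally pluriregular.\footnote{Compactness is not required in \cite{np}, but the union is the same.} The \emph{plurisubharmonic measure} of $A$ is $\wt\omega(\cdot,A,D):=\omega(\cdot,\wt A,D)$.

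For a non-pluripolar subset $P$ of a ball $U$ one has $\wt\omega(\cdot,P,U)=\omega(\cdot,P^*,U)$. This is a consequence of capacitability; see \cite[Proposition 7.1]{n2}. Applied to small balls, it gives
\begin{equation}\label{cap}
\omega(\cdot,\wt A\cap U,D\cap U)=0\quad\text{on }A\cap D\cap U,\qquad U\subset X\text{ open}.
\end{equation}

\begin{lemma}\label{level}
Let $P$ be a locally pluriregular set of end-points of $O$, and let $0<t\le1$.
\begin{itemize}
\item[(a)] If $v$ is psh on $O$, $0\le v\le1$, and $v$ has $\A$-limit $0$ on $P$, then $\omega(\cdot,P,\{v<t\})\le\omega(\cdot,P,O)/t$.
\item[(b)] Let $P$ be regular for $O$. Suppose that all points of $P$, apart from a locally pluripolar subset of $D$, are end-points of an open set $T$. Then $T$ meets every component of $\{\omega(\cdot,P,O)<t\}$.
\item[(c)] If $(P_i,O_i)$ is an increasing net and each $P_i$ is regular for $O_i$, then $\omega(\cdot,P_i,O_i)$ decreases to $\omega(\cdot,\bigcup P_i,\bigcup O_i)$.
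\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u$ competes for the left side, then $\max(tu,v)$, continued by $v$ outside $\{v<t\}$, is psh and competes for $\omega(\cdot,P,O)$.

(b) Suppose a component $C$ misses $T$. Then $P\cap C$ is locally pluripolar and locally pluriregular, hence empty. So the indicator function of $C$, which is psh on the level set, has $\A$-limit $0$ on $P$. By (a) it is at most $\omega(\cdot,P,O)/t<1$, a contradiction.

(c) The limit is psh and has $\A$-limit $0$ on each $P_i$, so it is at most $\omega(\cdot,\bigcup P_i,\bigcup O_i)$. The opposite inequality is clear.
\end{proof}

\subsection{The level topology and the envelope of a cross}

Put $D^\sharp:=D\cup A$. A \emph{basic set} is a set of the form
\[
(A\cap U)\cup\{z\in D\cap U:\ \omega(z,\wt A\cap U,D\cap U)<\delta\},\qquad U\subset X\text{ open},\ 0<\delta\le1.
\]
The basic sets and the open subsets of $D$ generate the \emph{level topology}. From now on $D^\sharp$ carries this topology. It is first countable and finer than the usual one. By \eqref{cap} it induces the usual topologies on $D$ and on $A$. The basic sets containing a point of $A$ form a basis of its neighborhoods.

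Let $N\subset D^\sharp$ be open. We write $\omega(\cdot,P,N)$ for $\omega(\cdot,P,N\cap D)$. Put $\omega_N:=\omega(\cdot,\wt A\cap N,N)$ on $N\cap D$, and $\omega_N:=0$ on $A\cap N$. Lemma \ref{level}(a) with $v=\omega(\cdot,\wt A\cap U,D\cap U)$ gives three facts:
\begin{itemize}
\item every locally pluriregular $P\subset\wt A\cap N$ consists of end-points of $N\cap D$ and is regular for it;
\item $\omega_N$ is upper semicontinuous on $N$;
\item $\omega_N<1$ if $N$ is basic.
\end{itemize}
In particular, a limit in $D^\sharp$ at a point of $D\cup\wt A$ is also an $\A$-limit.

We use the same notation for $G$ and $B$. Put $\wt W:=\mathbb X(\wt A,\wt B;D,G)$ and
\begin{align*}
\WW&:=\{(z,w)\in D\times G:\ \wt\omega(z,A,D)+\wt\omega(w,B,G)<1\},\\
W^\sharp&:=\{(z,w)\in D^\sharp\times G^\sharp:\ \omega_{D^\sharp}(z)+\omega_{G^\sharp}(w)<1\}.
\end{align*}
The set $W^\sharp$ is open in $D^\sharp\times G^\sharp$. It equals $\WW\cup W$ when both plurisubharmonic measures are everywhere less than $1$. In the product, $\A$-limits and the set $\End(\cdot)$ of end-points are defined with the regions $\A_\alpha(\zeta)\times\A_\beta(\eta)$. A mapping on an open subset of $D^\sharp$ or of $D^\sharp\times G^\sharp$ is called holomorphic if it is so on the part lying in $D$ or in $D\times G$.

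\begin{lemma}\label{identity}
Let $N$ be basic.
\begin{itemize}
\item[(a)] If $u$ is psh on $N\cap D$ (possibly $\equiv-\infty$ on some components), is bounded above, and tends to $-\infty$ at each point of $\wt A\cap N$, then $u\equiv-\infty$.
\item[(b)] Two holomorphic mappings $h,h'$ from $N\cap D$ to a complex space coincide if they have the same limit at each point of $\wt A\cap N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $u\le0$. Then $1+\varepsilon u\le\omega_N<1$ for every $\varepsilon>0$. Let $\varepsilon\to0$.

(b) Each $a\in\wt A\cap N$ has a basic neighborhood on which $h$ and $h'$ take values in a compact subset of one chart. There $h=h'$, by (a) applied to $\log\|h-h'\|$. These neighborhoods together meet all components of $N\cap D$, by Lemma \ref{level}(b).
\end{proof}

\subsection{The target space}

A \emph{Hartogs figure} in $E^n$, $n\ge2$, is a set
\[
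H=(rE^{n-1}\times E)\cup\big(E^{n-1}\times\{1-r<|w|<1\}\big),\qquad 0<r<1.
\]
Throughout, $Z$ is a complex space with the \emph{Hartogs extension property}: every holomorphic mapping $H\to Z$ extends to $E^n$. It suffices to require this for $n=2$ \cite{iv}. Stein manifolds have this property.

A mapping into $Z$ is \emph{bounded} if its image lies in an open set biholomorphic to an analytic subset of a bounded polydisc. A mapping $f:W\setminus M\to Z$ is \emph{separately continuous} if all $f(a,\cdot)$, $a\in A$, and $f(\cdot,b)$, $b\in B$, are continuous. It is \emph{separately holomorphic} if they are holomorphic on $G\setminus M_a$ and $D\setminus M^b$ respectively.

\subsection{Statement of the main result}

The hypotheses below refer to the usual topology of $X\times Y$.

\begin{main}
Let $D$ and $G$ carry systems of approach regions. Assume that $A=A^*$, $B=B^*$, $\wt\omega(\cdot,A,D)<1$ on $D$, and $\wt\omega(\cdot,B,G)<1$ on $G$. Let $M$ be a relatively closed subset of $W$ with thin (resp.\ locally pluripolar) fibers, disjoint from $(A\cap\partial D)\times B$ and from $A\times(B\cap\partial G)$. Let $\mathcal F$ be the set of mappings $f:W\setminus M\to Z$ such that
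\begin{itemize}
\item[(i)] $f$ is separately continuous and separately holomorphic;
\item[(ii)] $f$ is bounded near each point of $W\setminus M$ that lies outside $D\times G$;
\item[(iii)] $f|_{(A\times B)\setminus M}$ is continuous at each point of $(A\cap\partial D)\times(B\cap\partial G)$.
\end{itemize}
Then there is a relatively closed analytic (resp.\ locally pluripolar) set $\wh M\subset\WW$ with the following properties.
\begin{itemize}
\item[1)] $\wh M\cap\wt W\subset M$ and $\wt W\setminus M\subset\End(\WW\setminus\wh M)$.
\item[2)] For each $f\in\mathcal F$ there is $\hat f\in\Oc(\WW\setminus\wh M,Z)$ with $\A$-limit $f(p)$ at every $p\in\wt W\setminus M$.
\item[3)] There is exactly one such $\hat f$ for which these limits hold in $D^\sharp\times G^\sharp$. If $A\subset D$, or $B\subset G$, or one of the two systems is canonical, then 2) alone determines $\hat f$.
\end{itemize}
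\end{main}

\section{Auxiliary results}

We freely use basic Stein theory and pluripotential theory, including Josefson's theorem and the pluripolarity of negligible sets (see \cite{jp1}). We also need four classical theorems.

\begin{theorem}[classical cross theorem \cite{az}]\label{classical}
Let $P$ and $Q$ be nonempty locally pluriregular subsets of Euclidean balls $U$ and $V$. Every separately holomorphic mapping from $\mathbb X(P,Q;U,V)$ to a space with the Hartogs extension property extends holomorphically to $\{\omega(z,P,U)+\omega(w,Q,V)<1\}$.
\end{theorem}

\begin{theorem}[Oka, Docquier--Grauert \cite{dg}]\label{oka}
A connected Hausdorff Riemann domain $R$ over a pseudoconvex domain $\Omega\subset\C^n$, $n\ge2$, is Stein in each of the following cases:
\begin{itemize}
\item[(a)] for every holomorphic embedding $\Phi:E^n\to\Omega$ and every Hartogs figure $H$, each continuous lift of $\Phi|_H$ to $R$ extends to a continuous lift of $\Phi$;
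\item[(b)] every point of $\Omega$ has a neighborhood whose preimage has Stein components.
\end{itemize}
\end{theorem}

A closed subset of an $n$-dimensional manifold is \emph{pseudoconcave} if, for every holomorphic embedding $\Phi$ of $E^n$, it misses $\Phi(E^n)$ whenever it misses $\Phi(H)$. A \emph{hypersurface} is an analytic set of pure codimension one, possibly empty.

\begin{theorem}[Hartogs \cite{ha}; see also \cite{jp3}]\label{finite}
Let $T\subset\C^m$ be a domain and $K$ a compact subset of a disc $\Delta$. If $S\subset T\times K$ is pseudoconcave in $T\times\Delta$ and has at most $k$ points over each point of $T$, then $S$ is a hypersurface.
\end{theorem}

\begin{theorem}[Thullen, Remmert--Stein \cite{rs}]\label{thullen}
Let $\Sigma$ be a proper analytic subset of a domain $\Omega\subset\C^n$, and $S$ a hypersurface in $\Omega\setminus\Sigma$. If $\overline S$ is analytic in an open set meeting every irreducible component of $\Sigma$, then $\overline S$ is analytic in $\Omega$.
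\end{theorem}

\subsection{Bounded functions}

\begin{proposition}\label{bounded}
Let $N\subset D^\sharp$ and $N'\subset G^\sharp$ be open. Let $g:W\cap(N\times N')\to\C$ be bounded, separately continuous and separately holomorphic, and let $g|_{A\times B}$ be continuous at the points lying in $\partial D\times\partial G$. Then there is a continuous holomorphic function $\hat g$ on $\{\omega_N(z)+\omega_{N'}(w)<1\}$ which equals $g$ at the points of $W$.
\end{proposition}

\begin{proof}
Assume $|g|\le1$. Let $\mathcal H$ be the space of bounded continuous holomorphic functions on $N$, with the supremum norm. If $\omega_N(z)<s<1$, there are complex measures $\mu_k$, $k\ge0$, with compact support in $A\cap N$, such that
\begin{equation}\label{measures}
\|\mu_k\|\le e^{ks},\qquad\Big|h(z)-\int h\,d\mu_k\Big|\le e^{-k(1-s)}\|h\|\quad(h\in\mathcal H).
\end{equation}
For $z\in A$, take the Dirac mass. Otherwise Lemma \ref{level}(c) provides $P\in\mathcal E(A)$ with $\overline P\subset N$ and $\omega(z,P,N)<s$. By the definition of $\omega$,
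\[
|h(z)|\le\|h\|_{\overline P}^{1-s}\|h\|^s\le e^{ks}\|h\|_{\overline P}+e^{-k(1-s)}\|h\|.
\]
The Hahn--Banach theorem in $\mathcal C(\overline P)\oplus\mathcal H$ splits $h\mapsto h(z)$ into two functionals, bounded by the two terms on the right. The first one is $\mu_k$.

Choose measures $\nu_k$ in the same way for $w\in N'$ and $t>\omega_{N'}(w)$, where $s+t<1$. Put $\theta:=e^{s+t-1}<1$ and
\[
\alpha_l:=\int g(z,b)\,d\nu_l(b),\quad\beta_k:=\int g(a,w)\,d\mu_k(a),\quad I_{kl}:=\iint g\,d\mu_k\,d\nu_l.
\]
Fubini's theorem applies to $I_{kl}$, since a separately continuous function on a product of compact metric spaces is Borel. The integrands of $\alpha_l$ and $\beta_k$ are continuous, being uniform limits of continuous functions by \eqref{measures}. Also by \eqref{measures},
\[
|\alpha_l-I_{kl}|\le e^{lt-k(1-s)},\qquad|\beta_k-I_{kl}|\le e^{ks-l(1-t)}.
\]
Take $l=k$ and $l=k+1$. It follows that $\alpha_k$, $\beta_k$ and $I_{kk}$ have a common limit $\hat g(z,w)$, from which they differ by at most $C\theta^k/(1-\theta)$, with $C$ an absolute constant.

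The limit is the same for all measures satisfying \eqref{measures} and its analogue with $s+t<1$. Indeed, let $(s,\mu;t,\nu)$ and $(s',\mu';t',\nu')$ be two choices, with $s\le s'$. Then $(s,\mu;t',\nu')$ is a third, which shares $\beta_k$ with the first and $\alpha_k$ with the second. Dirac masses show that $\hat g=g$ on $W$.

For fixed $w$ and $\nu$, the $\alpha_k$ are continuous and holomorphic in $z$, and converge uniformly on $\{\omega_N<s\}$. By symmetry, $\hat g$ is continuous and holomorphic in each variable. It is locally bounded because $|\alpha_0|\le1$. Hence it is holomorphic, and by Cauchy's estimates it is continuous wherever $z\in D$ or $w\in G$.

It remains to prove continuity at $(a,b)\in\partial D\times\partial G$. The construction is linear and reproduces constants, so let $g(a,b)=0$. Given $\varepsilon>0$, choose open neighborhoods $N_1\subset N$ of $a$ and $N_1'\subset N'$ of $b$ with $|g|\le\varepsilon$ on $(A\cap N_1)\times(B\cap N_1')$. On $\{\omega_{N_1}<\frac14\}\times\{\omega_{N_1'}<\frac14\}$ we may use $s=t=\frac14$ and measures supported in $N_1$ and $N_1'$. This gives $|\hat g|\le\varepsilon e^{k/2}+C'e^{-k/2}$ on that neighborhood of $(a,b)$. Choose first $k$ and then $\varepsilon$.
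\end{proof}

\begin{corollary}\label{local}
Let $g:W\cap(N\times N')\to Z$ be separately continuous and separately holomorphic. Suppose that either $N$ and $N'$ are coordinate balls in $D$ and $G$, or $g$ is bounded and $g|_{A\times B}$ is continuous at the points lying in $\partial D\times\partial G$. Then $g$ extends continuously and holomorphically to a neighborhood of each point of $W$ where $\omega_N+\omega_{N'}<1$.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{classical}. In the second, $g$ takes values in an analytic subset of a polydisc, and we extend its coordinates by Proposition \ref{bounded}. Near the given point, the extension satisfies the local equations of that subset by Lemma \ref{identity}(b).
\end{proof}

\subsection{Mappings with small singularities}

The word \emph{small} will have one of three fixed meanings: empty, thin, or locally pluripolar. Fix an index set $\mathcal F$. An \emph{element} on a manifold $\Omega$ of dimension at least two is a family $F=(F_f)_{f\in\mathcal F}$ of holomorphic mappings $\Omega\setminus S\to Z$, where $S$ is closed, small and independent of $f$. We always delete from $S$ every point with a neighborhood to which all $F_f$ extend. The remaining set is denoted by $S(F)$, and $F$ is \emph{regular} if $S(F)=\varnothing$.

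Elements form a sheaf. They obey the identity theorem, since closed small sets do not disconnect domains. The set $S(F)$ is pseudoconcave by the Hartogs extension property. If it is thin, it is therefore a hypersurface, by Weierstrass preparation and Theorem \ref{finite}.

Let $T\subset\C^m$ be a domain, let $\Delta=\{|w|<\tau\}$ with $\tau>1$, and let $F$ be a regular element near $T\times(\Delta\setminus E)$. A compact set $K\subset E$ is a \emph{carrier at} $z\in T$ if $F$ extends to a regular element on $T'\times(\Delta\setminus K)$ for some neighborhood $T'$ of $z$.

\begin{proposition}\label{fill}
Let small mean thin or locally pluripolar. Either $F$ extends to an element on $T\times\Delta$, or there is a psh function $u\le0$ on $T$, $u\not\equiv-\infty$, with the following property. If $K\subset E$ is compact and small, and $(z_j)$ is a sequence in $T$ such that each compact neighborhood of $K$ in $E$ is a carrier at $z_j$ for all large $j$, then $u(z_j)\to-\infty$.
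\end{proposition}

\begin{proof}
Let $\mathcal V(t)=\prod_{i<j}(t_j-t_i)$ for $t\in\C^k$, and put $\delta_k(K):=\max_{K^k}|\mathcal V|^{2/(k(k-1))}$, with $\delta_k(\varnothing)=0$. These numbers decrease to the logarithmic capacity $\delta_\infty(K)$. For $2\le k\le\infty$ put
\[
s_k(z):=\inf\{\log\delta_k(K):\ K\text{ is a carrier at }z\}.
\]
These functions are upper semicontinuous and less than $1$. Along a sequence as in the statement, $s_\infty\to-\infty$. In the thin case $K$ is finite, and also $s_k\to-\infty$ for $k>\#K$.

By a minorant we mean a psh minorant $\not\equiv-\infty$. If $s_\infty$ has a minorant $v$, take $u=v-1$. If, in the thin case, each $s_k$ with $k<\infty$ has a minorant $v_k$, take $u=\sum c_k(v_k-1)$ with sufficiently small $c_k>0$. So we assume that $s_\infty$ has no minorant and, in the thin case, that some $s_k$ with $k<\infty$ has none. We shall extend $F$.

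The germs of regular elements at points of $\C^m\times\Delta$ form a Hausdorff \'etal\'e space. Let $R$ be the component containing the section $\sigma$ that $F$ defines over $T\times(\Delta\setminus E)$. It is Stein by Theorem \ref{oka}(a). For $z\in T$, let $R_z$ be the component of the preimage of $\{z\}\times\Delta$ that contains $\sigma(z,1)$. For $g\in\Oc(R)$ and a polynomial $q(w)$, the function
\[
\langle q,g\rangle(z):=\frac1{2\pi i}\int_{|w|=1}q(w)\,g(\sigma(z,w))\,dw
\]
is holomorphic on $T$. Filling the holes of a carrier does not change $\delta_k$, so we use only carriers with connected complement. Moving the contour gives:
\begin{itemize}
\item[$(*)$] Let $K'\subset E$ be a compact neighborhood of a carrier at $z_0$. For $z$ in a neighborhood of $z_0$ independent of $g$, the functional $q\mapsto\langle q,g\rangle(z)$ is given by a measure on $K'$, whose mass is bounded independently of $z$.
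\end{itemize}

\noindent{\bf Step 1.} \emph{The coordinate $w$ is injective on each $R_z$.}

Fix $g\in\Oc(R)$. Put $d_0:=1$ and
\[
d_k:=\sup_{i_1,\dots,i_k\ge0}\Big|\det\big(\langle w^{i_p+j},g\rangle\big)_{1\le p\le k,\ 0\le j<k}\Big|.
\]
The determinant is obtained by applying $\langle\cdot,g\rangle$ in each variable to $t_1^{i_1}\cdots t_k^{i_k}\mathcal V(t)$. So $(*)$ gives $d_k\le C^k\delta_k(K')^{k(k-1)/2}$ near $z_0$. Hence $(\limsup 2k^{-2}\log d_k)^*$ is psh or $\equiv-\infty$, and is at most $s_\infty$. By our assumption, $d_k^{1/k^2}\to0$ everywhere.

Now fix $z$. Let $e_k$ be the infimum of $\sup_{i\ge0}|\langle w^iq,g\rangle(z)|$ over monic polynomials $q$ of degree $k$. Clearly $e_{k+1}\le e_k$. Expansion along the last row gives $d_{k+1}(z)\ge e_kd_k(z)$. Thus $e_k^k\le d_k(z)$, and $e_k^{1/k}\to0$. We obtain polynomials $q_k$ of degree $k$, with largest coefficient of modulus $1$, such that $\varepsilon_k:=\sup_i|\langle w^iq_k,g\rangle(z)|$ satisfies $\varepsilon_k^{1/k}\to0$.

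Let $r_k\in\Oc(\Delta)$ be the regular part of the Laurent series of $q_k(w)g(\sigma(z,w))$. The principal part is bounded by $\varepsilon_k/(|w|-1)$ for $|w|>1$. Thus the subharmonic functions $k^{-1}\log|q_kg-r_k|$ on $R_z$ tend to $-\infty$ uniformly on an open set. They are locally uniformly bounded above, so they tend to $-\infty$ locally uniformly on $R_z$. If $g_1,g_2$ are two branches of $g|_{R_z}$ over one disc, then $|q_k(g_1-g_2)|^{1/k}\to0$ locally uniformly. But the supremum of $|q_k|^{1/k}$ on any fixed disc is bounded away from $0$. Hence $g_1=g_2$. Since $\Oc(R)$ separates points, Step 1 follows.

\smallskip
The set $\bigcup_{z\in T}R_z$ is open in $R$, because lifts of paths persist under small perturbations. It projects injectively onto a set $(T\times\Delta)\setminus S$, where $S\subset T\times E$ is closed in $T\times\Delta$. So $F$ extends regularly to this set. Every compact neighborhood of the fiber $S_z$ in $E$ is a carrier at $z$.

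For $x=(z_0,w_0)\in S$, extend $1/(w-w_0)$ from the closed submanifold $R_{z_0}$ to a function $g_x\in\Oc(R)$. Then
\begin{equation}\label{cauchy}
\langle q,g_x\rangle(z_0)=q(w_0)\quad\text{for every polynomial }q.
\end{equation}

\noindent{\bf Step 2.} \emph{All fibers $S_z$ are polar. In the thin case their cardinality is bounded.}

Fix $z_0$ with $S_{z_0}\ne\varnothing$, and $k<\infty$. Choose $x_1,\dots,x_k\in S$ over $z_0$ realizing $\delta_k(S_{z_0})$. Apply $\langle\cdot,g_{x_i}\rangle$ in the variable $t_i$, $1\le i\le k$, to the power $\mathcal V^j$. Call the result $h_j\in\Oc(T)$, and put
\[
v:=\Big(\limsup_{j\to\infty}\frac{2\log|h_j|}{jk(k-1)}\Big)^*.
\]
Then $v\le s_k$ by $(*)$, while $v(z_0)\ge\log\delta_k(S_{z_0})\ge s_k(z_0)$ by \eqref{cauchy}. So $s_k(z_0)=\log\delta_k(S_{z_0})$, and $s_k$ inherits from $v$ the sub-mean inequalities at $z_0$. Both facts are trivial if $S_{z_0}=\varnothing$. Thus each $s_k$ is psh or $\equiv-\infty$, and so is their decreasing limit $s_\infty$. Those without a minorant are $\equiv-\infty$, which proves Step 2.

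\smallskip
\noindent{\bf Step 3.} \emph{The set $S$ is locally pluripolar.}

The claim is local in $z$. So assume $2\overline E^m\subset T$, and consider $S_0:=S\cap E^{m+1}$. Fix an integer $L\ge1$ and put $\eta:=2^{-L^{m+1}}$. By Step 2 and Fekete's theorem, the torus $(\partial E)^m$ is covered by finitely many open sets with the following data. On each of them $(*)$ holds with some $K'$, and there is a nonconstant monic polynomial $p$, with zeros in $E$, such that $|p|\le\eta^{\deg p}$ on $K'$.

Let $k\ge1$, $n:=Lk$, and $\Gamma:=\{\zeta\in\C^m:\zeta_1^n=\dots=\zeta_m^n=1\}$. For each $\zeta\in\Gamma$ take the data $(K',p)$ of a set containing $\zeta$, and put $l:=\lfloor k/(L^m\deg p)\rfloor$. We require of a polynomial $\Pi(z,w)$ that $p^l$ divide $\Pi(\zeta,\cdot)$ for every $\zeta\in\Gamma$. These are at most $n^mk/L^m=k^{m+1}$ linear conditions. So they have a solution $\Pi_k$ of degree at most $k$ in each variable, with largest coefficient of modulus $1$.

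We have $|\Pi_k|\le c^k$ on $2\overline E^{m+1}$, where $c:=4^{m+1}$. Since $|p|\ge1$ for $|w|=2$, the maximum principle gives $|\Pi_k(\zeta,\cdot)/p^l|\le c^k$ on $E$. Therefore $\Pi_k(\zeta,\cdot)=O(c^k2^{-n})$ on $K'$. Here and below the implied constants do not depend on $k$ or $\zeta$.

Fix $x=(z_0,w_0)\in S_0$. The function $h(z):=\langle\Pi_k(z,\cdot),g_x\rangle(z)$ is $O(c^k)$ on $2\overline E^m$, and is $O(c^k2^{-n})$ on $\Gamma$ by $(*)$. Its Taylor polynomial $\tilde h$ of degree less than $n$ in each variable differs from it by $O(c^k2^{-n})$ on $\overline E^m$. The $n^m$ coefficients of $\tilde h$ are the means of $\zeta^{-\alpha}\tilde h(\zeta)$ over $\Gamma$. So by \eqref{cauchy},
\[
\Pi_k(x)=h(z_0)=O(n^mc^k2^{-Lk}).
\]
Put $v:=(\limsup k^{-1}\log|\Pi_k|)^*$. Then $v\le\log c$ on $2E^{m+1}$, and $v\le\log c-L\log2$ on $S_0$ outside a pluripolar set. Hence
\[
v\le\log c-L\log2\cdot\big(1-\omega(\cdot,S_0,2E^{m+1})\big).
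\]
On the other hand, $\max_{\overline E^{m+1}}|\Pi_k|\ge1$, so $\max_{\overline E^{m+1}}v\ge0$ by Hartogs' lemma. As $L$ is arbitrary, $\omega(\cdot,S_0,2E^{m+1})$ attains the value $1$. Thus $S_0$ is pluripolar.

\smallskip
This settles the pluripolar case. In the thin case, the singular set of the extension just obtained is pseudoconcave and lies in $S$. It is a hypersurface by Step 2 and Theorem \ref{finite}.
\end{proof}

\begin{proposition}\label{hartogs}
Every element $F$ on a Hartogs figure extends to an element on $E^n$.
\end{proposition}

\begin{proof}
If small means empty, this is the hypothesis on $Z$. Otherwise write the figure as $(T_0\times E)\cup(T\times\Lambda)$, with $T=E^{n-1}$ and $\Lambda$ an annulus. Let $\Sigma$ be the closed set of those $z\in T$ for which $S(F)$ meets every circle $\{z\}\times\{|w|=\rho\}$ in $\{z\}\times\Lambda$. The fiber of $S(F)\cap(T\times\Lambda)$ over such a point is not polar, so $\Sigma$ is pluripolar. In the thin case $\Sigma=\{z:\{z\}\times\Lambda\subset S(F)\}$ is analytic.

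Let $T_1$ be the largest open subset of $T\setminus\Sigma$ such that $F|_{T_1\times\Lambda}$ extends to $T_1\times E$. It contains $T_0\setminus\Sigma$. Let $z_0\in T\setminus\Sigma$ be a limit point of $T_1$. There are a ball $T'\ni z_0$ and a circle $\{|w|=\rho\}\subset\Lambda$ such that $F$ is regular on the product of $T'$ with an annulus around this circle. For almost every $z\in T'\cap T_1$, the singular set of the extension has a compact small fiber in $\{|w|<\rho\}$. Apply Proposition \ref{fill}, after rescaling $w$. Constant sequences show that its function $u$ would equal $-\infty$ on a set of positive measure, which is impossible. Hence $z_0\in T_1$. Since $T\setminus\Sigma$ is connected, $T_1=T\setminus\Sigma$.

Finally, add $\Sigma\times E$ to the singular set. The result is closed and locally pluripolar. In the thin case it is analytic by Theorem \ref{thullen}, because every irreducible component of $\Sigma\times E$ meets $T\times\Lambda$.
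\end{proof}

\section{Open crosses and holomorphic discs}

For an open set $P\subset D$ and a mapping $\phi$ into $D$, holomorphic near $\overline E$, put $u_\phi:=\omega(\cdot,E\cap\phi^{-1}(P),E)$. We use the Poletsky--Rosay theorem in the following form (see \cite[Lemma 3.3 and Proposition 3.4]{n1}).

\begin{theorem}[\cite{ro}]\label{rosay}
For an open subset $P$ of any complex manifold $D$, one has $\omega(z,P,D)=\inf\{u_\phi(0):\phi(0)=z\}$.
\end{theorem}

\begin{theorem}\label{open}
Let $P$ and $Q$ be open subsets of complex manifolds $D$ and $G$, and let $F$ be an element on $(P\times G)\cup(D\times Q)$. Then there is an element on $\Omega:=\{\omega(z,P,D)+\omega(w,Q,G)<1\}$ which equals $F$ where both are defined.
\end{theorem}

\begin{proof}
Let $\mathcal R\to D\times G$ be the \'etal\'e space of all germs of elements, and $\sigma$ the section given by $F$. The space $\mathcal R$ is Hausdorff by the identity theorem. Its components over a coordinate ball are Stein, by Proposition \ref{hartogs} and Theorem \ref{oka}(a).

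Let $(z,w)\in\Omega$. By Theorem \ref{rosay} there are discs $\phi$ in $D$ and $\psi$ in $G$, with centers $z$ and $w$, such that $u_\phi(0)+u_\psi(0)<1$. Here $u_\psi$ is formed with $Q$. Call such a pair admissible. The pull-back of $\mathcal R$ by $\phi\times\psi$ is locally Stein over $E^2$, so its components are Stein by Theorem \ref{oka}(b). The section $\sigma$ maps the connected cross $\mathbb X(E\cap\phi^{-1}(P),E\cap\psi^{-1}(Q);E,E)$ into one component. Apply Theorem \ref{classical} with that component as target. By the identity theorem, the result is a lift $\sigma_{\phi\psi}$ of $\phi\times\psi$ to $\mathcal R$, defined on $\{u_\phi+u_\psi<1\}$.

By Lemma \ref{level}(b) there is a path $\gamma$ in $\{u_\psi<1-u_\phi(0)\}$ from $\psi^{-1}(Q)$ to $0$. For any such path,
\begin{equation}\label{path}
\sigma_{\phi\psi}(0,0)\ \text{is the end of the lift of }(z,\psi\circ\gamma)\text{ that starts on }\sigma.
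\end{equation}
So for fixed $\psi$ this germ does not depend on $\phi$, and symmetrically. If $(\phi,\psi)$ and $(\phi',\psi')$ are admissible and $u_\phi(0)\le u_{\phi'}(0)$, then $(\phi,\psi')$ is admissible too. Hence $\hat\sigma(z,w):=\sigma_{\phi\psi}(0,0)$ is well defined. Constant discs show that $\hat\sigma=\sigma$ where both are defined.

It remains to see that $\hat\sigma$ is continuous. Fix $(z_0,w_0)\in\Omega$, a disc $\psi$ centered at $w_0$, and $s$ with $\omega(z_0,P,D)<s<1-u_\psi(0)$. One path $\gamma$ in $\{u_\psi<1-s\}$ serves in \eqref{path} for all $z$ near $z_0$. Lifts of paths depend continuously on parameters, so $\hat\sigma$ is continuous in $z$. By symmetry it is continuous in $w$. Now join $Q$ to $w_0$ by a path in $\{\omega(\cdot,Q,G)<1-s\}$, and prolong it by a short segment to a nearby point $w$. For $z$ near $z_0$, the mapping $\hat\sigma(z,\cdot)$ lifts this path and starts on $\sigma$. So its end $\hat\sigma(z,w)$ is jointly continuous.
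\end{proof}

\section{Proof of the Main Theorem}

Let $\mathcal F$ be any set of mappings satisfying (i)--(iii), and let $\Omega\subset D^\sharp\times G^\sharp$ be open. An element $F$ on $\Omega\cap(D\times G)$ is a \emph{solution on} $\Omega$ if every point of $(\Omega\cap W)\setminus M$ has a neighborhood, disjoint from $M$ and $S(F)$, on which $F_f$ and $f$ together define a continuous mapping for each $f\in\mathcal F$. This condition is local.

\begin{lemma}\label{unique}
Let $N\subset D^\sharp$ be basic and $V\subset G^\sharp$ open. Then any two solutions on $N\times V$ coincide. More generally, so do any two elements which are regular near each point of $\big((\wt A\cap N)\times(V\cap G)\big)\setminus M$ and have the same limits there. The same holds with the factors exchanged.
\end{lemma}

\begin{proof}
We may assume that $V$ is a ball in $G$. For $a\in\wt A\cap N$ pick $w\in V\setminus M_a$. By Lemma \ref{identity}(b) the two elements agree near $(a,w)$. Now use Lemma \ref{level}(b) and the identity theorem.
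\end{proof}

Consequently, let $a\in A$, let $L\subset G$ be compact, and suppose there is a solution near each point of $\{a\}\times L$. Then finitely many of these solutions glue to a solution on $N\times V$, where $N\ni a$ is basic and $V\supset L$ is open. It is regular if they are.

The next proposition contains all the remaining gluing. It does not use the hypothesis $\wt\omega<1$.

\begin{proposition}\label{global}
If there is a solution near each point of $W\cap W^\sharp$, then there is a solution on $W^\sharp$.
\end{proposition}

\begin{proof}
Fix $P\in\mathcal E(A)$ and $Q\in\mathcal E(B)$.

\smallskip
\noindent{\bf Step 1.} \emph{A solution near $\overline P\times\overline Q$.}

Cover this compact set by finitely many open products carrying solutions. For $a\in\overline P$, choose a basic neighborhood $N_a$ inside all the first factors that contain $a$. Choose $N'_b$ for $b\in\overline Q$ likewise. Each $N_a\times N'_b$ then carries a solution $F^{ab}$. By Lemma \ref{unique}, $F^{ab}=F^{ab'}=F^{a'b'}$ on $(N_a\cap N_{a'})\times(N'_b\cap N'_{b'})$. So we get a solution $F^0$ on $O\times O'$, where $O:=\bigcup N_a$ and $O':=\bigcup N'_b$.

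\smallskip
\noindent{\bf Step 2.} \emph{Solutions on open crosses.}

We have $\wt\omega(\cdot,B,G)<1$ on the components of $G$ that meet $O'$. Exhaust their union by increasing open sets $G_k\Subset G$, with closures in this union, such that every component of $G_k$ meets $O'$. Define $D_k$ likewise.

Fix $k$. By Lemma \ref{unique} and the remark after it, each $a\in P$ has a basic neighborhood $T_a\subset O$ such that $T_a\times(O'\cup G_k)$ carries a solution, equal to $F^0$ on $T_a\times O'$. By the identity theorem in $w$, these glue to a solution on $T\times(O'\cup G_k)$, where $T:=\bigcup T_a$. Symmetrically, there is a solution on $(O\cup D_k)\times T'$ with $Q\subset T'\subset O'$. Both equal $F^0$ on the intersection $T\times T'$.

The points of $P$ are end-points of $T\cap D$, so $\omega(\cdot,T\cap D,O\cup D_k)\le\omega(\cdot,P,O\cup D_k)$, and similarly for $Q$. Theorem \ref{open} therefore gives an element $F^k$ on
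\[
\Omega_k:=\{\omega(z,P,O\cup D_k)+\omega(w,Q,O'\cup G_k)<1\}.
\]

\noindent{\bf Step 3.} \emph{Passage to the limit.}

Say that an element is \emph{attached} at $(a,w)\in\wt A\times G$ if $a$ is an end-point of the set of those $z$ for which its germ at $(z,w)$ is that of a given solution near $(a,w)$. By Lemma \ref{unique}, the choice of that solution does not matter. Lemma \ref{level}(b) and the identity theorem give:
\begin{itemize}
\item[$(**)$] Let $N\subset D^\sharp$ be open, $P_1\subset\wt A\cap N$ locally pluriregular, and $0<t\le1$. If two elements are defined near $\{\omega(\cdot,P_1,N)<t\}\times\{w\}$ and are attached at all points of $P_1\times\{w\}$, then they have the same germs along that set.
\end{itemize}
By construction, $F^k$ is attached at $(a,w)$ whenever $a\in P$ and $\omega(w,Q,O'\cup G_k)<1$. So $F^{k+1}=F^k$ on $\Omega_k$, by $(**)$. By Lemma \ref{level}(c) we obtain an element $F^{PQ}$ on $\{\omega(z,P,D)+\omega(w,Q,G)<1\}$. As $P$ and $Q$ increase, these elements extend one another by $(**)$, and their domains exhaust $\WW$ by Lemma \ref{level}(c).

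The resulting element $F$ on $\WW$ is attached at all points of $(\wt A\times G)\cap W^\sharp$. Let $N\times V\subset W^\sharp$ carry a solution, with $N$ basic. Then $(**)$, with $P_1=\wt A\cap N$ and $t=1$, shows that $F$ equals this solution. The same reasoning applies with the factors exchanged. Hence $F$ is a solution on $W^\sharp$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.} We construct local solutions in three steps, and then conclude.

\smallskip
\noindent{\bf Step 1.} \emph{If $M=\varnothing$, each $f$ extends continuously and holomorphically to $W^\sharp$, even without the hypothesis $\wt\omega<1$.}

Take $\mathcal F=\{f\}$, and let small mean empty. Fix $a\in A$, and let $\Gamma$ be the open set of those $\eta\in G^\sharp$ for which there is a solution near $(a,\eta)$. By Corollary \ref{local}, (ii) and (iii), it contains $B$. By Lemma \ref{level}(b), it meets every component of $G$ on which $\wt\omega(\cdot,B,G)<1$. In view of Proposition \ref{global} and symmetry, it suffices to show that $\Gamma\cap G$ is closed in $G$.

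Let $w_1\in G$ be a limit point of $\Gamma$. Take a coordinate ball $V\subset G$ around $w_1$ and a neighborhood $N$ of $a$. If $a\in D$, let $N$ be a ball. If $a\in\partial D$, choose them so that $f$ is bounded on $(A\cap N)\times V$. Let $V_0\subset V$ be a closed ball around a point of $\Gamma$. After shrinking $N$ and $V_0$, a local solution and $f$ together define a mapping on
\[
(N\times V_0)\cup\big((A\cap N)\times V\big),
\]
which is bounded if $a\in\partial D$. Apply Corollary \ref{local} with $(V_0,V)$ in place of $(B,G)$. It extends this mapping to a neighborhood $N_1\times V_1$ of $(a,w_1)$, with $N_1$ basic. By Lemma \ref{identity}(b), the extension also equals $f$ on $N_1\times\{b\}$ for each $b\in B\cap V_1$. So $w_1\in\Gamma$.

\smallskip
From now on $M$ and $\mathcal F$ are as in the Main Theorem, and small means thin (resp.\ locally pluripolar).

\smallskip
\noindent{\bf Step 2.} \emph{There is a regular solution near each point of $W\setminus M$.}

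Let $U\subset X$ and $V\subset Y$ be open, with $M\cap(U\times V)=\varnothing$. Step 1, applied in $U$ and $V$, extends every $f$ to the set $\{\omega_{U\cap D^\sharp}+\omega_{V\cap G^\sharp}<1\}$, which does not depend on $f$. This settles the points of $(A\times B)\setminus M$.

Now let $a\in A$ and $w\in G\setminus M_a$. For each $b\in B\setminus M_a$ choose such a pair $U_b\ni a$, $V_b\ni b$. This is possible also for $b\in\partial G$, by the hypothesis on $M$. By Lemma \ref{level}(b), one of the sets $\{\omega_{V_b\cap G^\sharp}<1\}$ meets the component of $G$ that contains $w$. Join it to $w$ by a path in $G\setminus M_a$. Let $V$ be the union of $V_b$ with a small connected neighborhood of this path. Then $M\cap(U\times V)=\varnothing$ for some $U\ni a$, and $\omega_{V\cap G^\sharp}(w)<1$ by the maximum principle. This settles $(a,w)$. The points of $D\times B$ are treated symmetrically.

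\smallskip
\noindent{\bf Step 3.} \emph{There is a solution near each point of $M$.}

By symmetry and the hypothesis on $M$, we may take the point to be $(a,w_0)\in A\times G$. Choose coordinates $w=(w',w_n)$ centered at $w_0$ such that $M_a$ meets the line $w'=0$ in a small set near $0$. (If $n=1$ there is no $w'$.) Some small circle around $0$ in this line misses $M_a$; rescale it to $\partial E$.

By Step 2 and compactness, there are a product $V=V'\times\Delta\Subset G$ of a ball around $0$ and a disc $\Delta\supset\overline E$ centered at $0$, and a basic set $N\ni a$ inside a chart of $X$, such that:
\begin{itemize}
\item $M$ misses $(A\cap N)\times V'\times(\overline\Delta\setminus E)$;
\item there is a regular solution $F$ near $N\times V'\times(\Delta\setminus E)$.
\end{itemize}

Let $O$ be a component of $N\cap D$. Suppose that $F$ does not extend to an element on $O\times V$, and let $u$ be the function on $T=O\times V'$ given by Proposition \ref{fill}. Let $a'\in\wt A\cap N$. For almost every $w'\in V'$, the compact set $K=\{w_n\in E:(w',w_n)\in M_{a'}\}$ is small. Let $K'\subset E$ be a compact neighborhood of $K$. By Step 2 there is a regular solution near $\{a'\}\times\{w'\}\times(\overline\Delta\setminus\operatorname{int}K')$, and it continues $F$ by Lemma \ref{unique}. So $K'$ is a carrier at $(z,w')$ for all $z\in O$ near $a'$. Hence $u(z_j,w')\to-\infty$ whenever $O\ni z_j\to a'$ in $D^\sharp$.

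Fix a ball $V''\Subset V'$ and put $v(z):=\int_{V''}u(z,w')\,d\lambda(w')$, with $\lambda$ the Lebesgue measure ($v=u$ if $n=1$). Then $v$ is psh on $O$, $v\le0$ and $v\not\equiv-\infty$. Set $v=-\infty$ on the other components of $N\cap D$. By Fatou's lemma, $v$ tends to $-\infty$ at every point of $\wt A\cap N$. This contradicts Lemma \ref{identity}(a). So $F$ extends to an element on $(N\cap D)\times V$.

We check that the extension is a solution. Call a point of $\big(W\cap(N\times V)\big)\setminus M$ good if $F$ is a solution near it. Good points form a relatively open set. By Step 2, Lemma \ref{unique} and the identity theorem, they also form a closed subset of each slice
\[
\{a'\}\times(V\setminus M_{a'}),\quad a'\in A\cap N,\qquad\text{and}\qquad\big((N\cap D)\setminus M^b\big)\times\{b\},\quad b\in B\cap V.
\]
A slice of the first kind is connected, and its points with $|w_n|>1$ are good. So all its points are good. By Lemma \ref{level}(b), every component of a slice of the second kind then contains a good point. So all its points are good as well.

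\smallskip
\noindent{\bf Step 4.} \emph{End of the proof.}

Proposition \ref{global} gives a solution $F$ on $W^\sharp=\WW\cup W$. Put $\wh M:=S(F)$ and $\hat f:=F_f$. The set $\wh M$ is a hypersurface (resp.\ closed and locally pluripolar). Every $p\in W\setminus M$ has a neighborhood in $W^\sharp$ that misses $\wh M$, and $\hat f$ tends to $f(p)$ at $p$ in $D^\sharp\times G^\sharp$. For $p\in\wt W\setminus M$ this yields 1), 2) and the existence in 3).

Let $h\in\Oc(\WW\setminus\wh M,Z)$ have the same limits in $D^\sharp\times G^\sharp$ at the points of $(\wt A\times G)\setminus M$. By Lemma \ref{unique}, $h=\hat f$ on every open product $N\times V\subset W^\sharp$ with $N$ basic. By Lemma \ref{level}(b), such products meet every component of $\WW$. So $h=\hat f$. If $A\subset D$, or if the system of $D$ is canonical, then an $\A$-limit at a point of $\wt A\times G$ is an ordinary limit, and hence a limit in $D^\sharp\times G^\sharp$. The same applies with the factors exchanged. This proves 3).\hfill$\square$

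\section{An example concerning uniqueness}\label{example}

In \cite{np} it is asserted that property 2) alone determines $\hat f$. We show that this fails for general approach regions, even when $M=\varnothing$ and $Z=\C$.

For $k\ge2$ let $C_k:=\{(1-\frac1k)e^{i\theta}:\frac1k\le\theta\le2\pi\}$. Put $g_1:=1$. Runge's theorem gives polynomials $g_k$ with
\[
|g_k-g_{k-1}|<4^{-k}\ \text{ for }|z|\le1-\tfrac1{k-1},\qquad|g_k|<4^{-k}\ \text{ on }C_k.
\]
Their limit $g\in\Oc(E)$ satisfies $g(0)\ne0$, and $|g|<1/k$ on $C_k$. So the open set $O:=\{z\in E:|g(z)|<1-|z|\}$ contains every $C_k$. Take $D=G=E$ and $A=B=\partial E$, with $O$ as the only approach region at each boundary point. Then $A=A^*$ and $B=B^*$.

We claim that $\partial E$ is locally pluriregular. Let $a\in\partial E\cap U$, and let $u$ compete for $\omega(\cdot,\partial E\cap U,E\cap U)$. Choose $c>0$, independently of $u$, so that $c\operatorname{Re}(1-\bar az)>1$ on $\overline E$ outside a compact subset of $U$. Then
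\[
v:=\max\big(u-c\operatorname{Re}(1-\bar az),\,0\big)
\]
extends by zero to a subharmonic function on $E$, with $0\le v\le1$. It has $\A$-limit $0$ at every point of $\partial E$, so $\sup_{C_k}v\to0$ by compactness. The means of $v$ over the circles $|z|=1-1/k$ are therefore nonnegative, nondecreasing and convergent to $0$. Thus $v\equiv0$, that is, $u\le c\operatorname{Re}(1-\bar az)$. This proves the claim.

For $U=\C$ the constant $c$ is arbitrary, so $\wt\omega(\cdot,\partial E,E)\equiv0$. Hence all hypotheses of the Main Theorem hold, with $\wt W=W$ and $\WW=E^2$. But for $f\equiv0$, both $0$ and $g(z)g(w)$ have $\A$-limit $f$ at every point of $W$. Some additional condition, such as the one in 3), is therefore necessary.

\end{document}
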